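\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sh}{\mathcal S}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[An elementary proof of Chardin's formula]
{On the regularity of Tor modules: an elementary proof of Chardin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chardin's formula for the Castelnuovo-Mumford regularity of Tor modules, for any number of modules and over any Noetherian local base ring. It rests on two short exact sequences and Nakayama's lemma, and uses neither spectral sequences nor local cohomology of complexes. The same sequences give an elementary proof of his bound on the regularity of a proper intersection.
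\end{abstract}

\maketitle

\section*{Introduction}

In this article we give an elementary proof of the main result of Chardin on the regularity of Tor modules \cite[5.7]{Cha}, whose case $s=2$ is \cite[0.2]{Cha}:

\begin{thm}[Chardin]\label{main}
Let $(S_0,\m_0)$ be a Noetherian local ring and $S$ a standard graded $S_0$-algebra. Consider finitely generated graded $S$-modules $M_1,\ldots,M_s$, at most one of which has infinite projective dimension, and put $T_i:=\tor_i^S(M_1,\ldots,M_s)$. If $\dim (T_i/\m_0T_i)\leq 1$ for all $i>0$, then
$$
\max_i\{\reg(T_i)-i\}=\sum_{j=1}^s\reg(M_j)-(s-1)\reg(S).
$$
\end{thm}

For two modules over a polynomial ring over a field, the inequality $\leq$ is due to Eisenbud, Huneke and Ulrich \cite[3.1]{EHU}, after work of Conca and Herzog \cite{CH}, Sidman \cite{Si} and Caviglia \cite{Ca} on products. R\"omer \cite[4.2]{Roe} proved the equality for the pair $(M,S_0)$ when $S_0$ is a field.

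The only proof of the full statement that we know is the original one. It computes the cohomology of a \v Cech double complex through two spectral sequences: one degenerates, and in the other an extremal term is followed through all the pages \cite[5.1]{Cha}. When $S_0$ is a field, Nguyen \cite{Ng} gave a second proof. He shows that the regularity of a complex can be computed from $\mathrm{Ext}$ modules, deduces an Auslander-Buchsbaum formula in the derived category, and then compares the regularity of a complex with that of its homology.

Both proofs attach an invariant to a complex and evaluate it in two ways. We do without this intermediate invariant and work only with the cokernels of the differentials of $F_\bullet\otimes_SM$, where $F_\bullet$ is a minimal free complex. If the upper bound is strict for all the homology modules, then it is strict for all the cokernels. Over a field this is absurd at once, because one cokernel has a direct summand, a shifted copy of $M$, that attains the bound. Over a local ring, the lemma that gives the upper bound also shows that a row with entries in $\m_0$ induces a surjection onto a non zero finitely generated $S_0$-module, which is again absurd.

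That lemma also leads to the geometric result of Chardin's article \cite[0.1]{Cha}. We prove its more precise form \cite[5.17]{Cha} as Theorem \ref{inter}.

\begin{thm}[Chardin]\label{geom}
Let $\sh\subset\mathbf P^n_k$ be an irreducible closed subscheme of positive dimension over a field $k$, regular outside a closed set of dimension at most one, and put $r':=\max\{\reg(\sh)-1,0\}$. Suppose that closed subschemes $\Z_1,\ldots,\Z_s$ of $\sh$ meet properly and are Cohen-Macaulay at each point of their intersection $\Z$. Then
$$
\reg(\Z)\leq\sum_{j=1}^s\max\{\reg(\Z_j),r'\}+\lfloor(\dim\sh-1)/2\rfloor r'.
$$
\end{thm}

The original proof uses a theorem on multiple Tor modules obtained by completion and reduction to the diagonal (\cite[1.7]{Cha}, see also \cite{BCH}), and bounds on Betti numbers drawn from a spectral sequence of Avramov. We replace the first by the acyclicity lemma of Peskine and Szpiro and the second by a two-step recursion. Neither is needed for Theorem \ref{main}.

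Several ideas below come from earlier work. Bounding regularity through a non acyclic complex goes back to Gruson, Lazarsfeld and Peskine \cite[1.6]{GLP}. It is done with short exact sequences in \cite{Si} and \cite[3.1]{Ca}, and with the two sequences that we use in \cite[6.3, 6.4]{Ng}; we claim no novelty for Lemma \ref{coker} or for the upper bound. The choice of the extremal indices $p$ and $q$ in Proposition \ref{key} and the final appeal to Nakayama's lemma are those of \cite[5.1]{Cha}. The row of a differential that corresponds to a generator of top degree is also exploited in \cite[2.7]{EHU} and \cite[\S 2]{Mc}. Our contribution is to obtain the equality directly from the cokernels.

\medskip
The plan of the article is:
\medskip

\S 1. Cokernels in non acyclic complexes

\S 2. The formula for Tor modules

\S 3. Two results on free resolutions

\S 4. Regularity of proper intersections

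\section{Cokernels in non acyclic complexes}

In this section and the next, $S$ is a standard graded algebra over a Noetherian local ring $(S_0,\m_0)$ and $\m:=S_+$. Modules are graded and finitely generated, and maps have degree zero. For a module $N$, set
$$
a_p(N):=\sup\{\mu\ \vert\ H^p_\m(N)_\mu\neq0\},\qquad \reg(N):=\max_p\{a_p(N)+p\},
$$
with $\sup\emptyset=-\infty$. Besides the long exact sequence, we use two standard properties of local cohomology.
\smallskip

(a) The $S_0$-modules $H^p_\m(N)_\mu$ are finitely generated. They vanish for $\mu\gg0$, and also when $p$ exceeds the number of generators of $\m$. They are not all zero if $N\neq0$. See \cite[15.1.5, 3.3.1, 6.2.7]{BS}.
\smallskip

(b) $H^p_\m(N)=0$ for $p>\dim(N/\m_0N)$. Indeed, lift a homogeneous system of parameters of $N/\m_0N$ to a sequence $f$ of forms in $\m$. By Nakayama's lemma $N/(f)N$ is zero in large degrees, so the \v Cech complex on $f$ computes $H^\bullet_\m(N)$.
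\smallskip

Let $D_\bullet$ be a complex of modules with $D_i=0$ for $i<0$. Write $H_i$ for its homology, $B_i\subseteq D_i$ for its boundaries and $C_i:=D_i/B_i$ for its cokernels. Then $C_0=H_0$, and there are exact sequences
\begin{gather}
0\to B_i\to D_i\to C_i\to0,\label{s1}\\
0\to H_{i}\to C_{i}\to B_{i-1}\to0.\label{s2}
\end{gather}

\begin{lemma}\label{coker}
Let $\tau\geq 1$ and assume that $\dim(H_i/\m_0H_i)\leq\tau$ for all $i>0$. Then, for $p\geq\tau-1$ and $i\geq0$,
$$
a_p(C_i)\leq\max_{j\geq0}\{a_{p+j}(D_{i+j})\}
\quad\hbox{and}\quad
a_{p+1}(B_i)\leq\max_{j\geq1}\{a_{p+j}(D_{i+j})\}.
$$
\end{lemma}

\begin{proof}
By (b), $H^{p+2}_\m(H_{i+1})=0$. Hence \eqref{s1} and \eqref{s2} give
$$
a_p(C_i)\leq\max\{a_p(D_i),a_{p+1}(B_i)\}
\quad\hbox{and}\quad
a_{p+1}(B_i)\leq a_{p+1}(C_{i+1}).
$$
Both claims follow by descending induction on $p$, as the functor $H^p_\m$ is zero for large $p$.
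\end{proof}

\section{The formula for Tor modules}

For a complex $F_\bullet$ of free modules, let $b_i(F_\bullet)$ be the largest degree of an element in a homogeneous basis of $F_i$ (or $-\infty$ if $F_i=0$), and set
$$
r(F_\bullet):=\sup_i\{b_i(F_\bullet)-i\}.
$$
The complex is \emph{minimal} if the entries of its differentials lie in $\m_0+\m$.

\begin{pro}\label{key}
Let $F_\bullet$ be a non zero bounded minimal complex of free modules with $F_i=0$ for $i<0$. Let $M\neq0$ be a module and $D_\bullet:=F_\bullet\otimes_SM$. If $\dim(H_i/\m_0H_i)\leq1$ for all $i>0$, then
$$
\max_i\{\reg(H_i)-i\}=\reg(M)+r(F_\bullet).
$$
\end{pro}

\begin{proof}
Put $b_i:=b_i(F_\bullet)$ and $t:=\reg(M)+r(F_\bullet)$. As $D_i$ is a direct sum of shifted copies of $M$,
$$
a_p(D_i)=a_p(M)+b_i\leq t+i-p\quad\hbox{for all $p$ and $i$.}
$$

\emph{The upper bound.} Lemma \ref{coker} with $\tau=1$ gives $\reg(C_i)\leq t+i$, and in particular $\reg(H_0)\leq t$. For $i>0$, the sequence \eqref{s2} and the inclusion $B_{i-1}\subseteq D_{i-1}$ give
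$$
a_0(H_i)\leq a_0(C_i)\leq t+i,\qquad
a_1(H_i)\leq\max\{a_1(C_i),a_0(D_{i-1})\}\leq t+i-1.
$$
By (b), this means that $\reg(H_i)\leq t+i$.
\smallskip

\emph{The bound is attained.} Suppose that $\reg(H_i)<t+i$ for all $i$. By \eqref{s2} and \eqref{s1}, $\reg(C_i)\leq\max\{\reg(H_i),\reg(D_{i-1}),\reg(C_{i-1})+1\}$, so induction from $C_0=H_0$ yields
\begin{equation}\label{strict}
\reg(C_i)<t+i\quad\hbox{for all }i.
\end{equation}

Let $p$ and $q$ be the largest integers such that $a_p(M)+p=\reg(M)$ and $b_q-q=r(F_\bullet)$, and put $\mu:=a_p(M)+b_q=t+q-p$. Factor the differential as
$$
D_{q+1}\longrightarrow C_{q+1}\longrightarrow B_q\longrightarrow D_q
$$
and apply $H^p_\m(-)_\mu$. By \eqref{s1} and \eqref{s2}, the cokernels of the three resulting maps embed respectively in
$$
H^{p+1}_\m(B_{q+1})_\mu,\qquad H^{p+1}_\m(H_{q+1})_\mu,\qquad H^p_\m(C_q)_\mu .
$$
The first module is zero by Lemma \ref{coker}: for $j\geq1$, the choice of $p$ and $q$ gives $a_{p+j}(M)<a_p(M)-j$ and $b_{q+1+j}\leq b_q+j$, so that $a_{p+j}(D_{q+1+j})<\mu$. The second is zero because $\reg(H_{q+1})<t+q+1$, and the third by \eqref{strict}. Therefore $H^p_\m(D_{q+1})_\mu\to H^p_\m(D_q)_\mu$ is onto.

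Now project $D_q$ onto the summand $M[-b_q]$ given by a basis element of $F_q$ of degree $b_q$. The composite $D_{q+1}\to M[-b_q]$ is given by a row of the differential of $F_\bullet$. Its entries have degree at most $b_{q+1}-b_q\leq0$, so they lie in $\m_0$ by minimality. Hence $V:=H^p_\m(M[-b_q])_\mu=H^p_\m(M)_{a_p(M)}$ satisfies $V=\m_0V$. As $V$ is non zero and finitely generated over $S_0$, this contradicts Nakayama's lemma.
\end{proof}

Recall that $\tor^S_i(M_1,\ldots,M_s)$ is the $i$-th homology of the tensor product of free resolutions of the $M_j$. One resolution may be replaced by the module itself, since tensoring with a bounded below complex of free modules preserves quasi-isomorphisms.

\begin{proof}[Proof of Theorem \ref{main}]
If some $M_j$ is zero, both sides are $-\infty$. Otherwise, number the modules so that $M_2,\ldots,M_s$ have finite minimal free resolutions $F^2_\bullet,\ldots,F^s_\bullet$. Proposition \ref{key} for the complex $F^j_\bullet$ and the module $S$ reads $r(F^j_\bullet)=\reg(M_j)-\reg(S)$.

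The complex $F_\bullet:=F^2_\bullet\otimes_S\cdots\otimes_SF^s_\bullet$ is bounded and minimal. Both the internal and the homological degrees of basis elements add in a tensor product, so
$$
r(F_\bullet)=\sum_{j=2}^s r(F^j_\bullet)=\sum_{j=2}^s\reg(M_j)-(s-1)\reg(S).
$$
Since $T_i\simeq H_i(F_\bullet\otimes_SM_1)$, Proposition \ref{key} for $F_\bullet$ and $M_1$ is the required formula.
\end{proof}

\begin{remark}
When $S_0$ is a field, the index $p$ and the three maps are not needed. The row in the last paragraph of the proof of Proposition \ref{key} is then zero, so $M[-b_q]$ is a direct summand of $C_q$. Its regularity is $t+q$, which contradicts \eqref{strict}.
\end{remark}

\section{Two results on free resolutions}

The two lemmas of this section serve only for the geometric statement, and both are known. The first is due to Serre for two ideals \cite[Ch.~V]{Se}, and is part of \cite[1.8]{Cha} for rings containing a field. The second is contained in \cite[2.2]{Cha}.

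\begin{lemma}\label{indep}
Let $A$ be a regular local ring and $I_0,\ldots,I_s$ proper ideals such that each $A/I_j$ is Cohen-Macaulay and $\hgt(\sum_jI_j)=\sum_j\hgt(I_j)$. Then $\tor_i^A(A/I_0,\ldots,A/I_s)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The acyclicity lemma \cite[I.1.8]{PS} states that a complex $0\to L_c\to\cdots\to L_0$ of finite modules over a Noetherian local ring is acyclic if, for all $i>0$, $\depth L_i\geq i$ and $H_i(L_\bullet)$ is zero or of depth zero.

Let $L_\bullet$ be the tensor product of the minimal free resolutions of the $A/I_j$. By the Auslander-Buchsbaum formula its length is $c:=\sum_j\hgt(I_j)$. Suppose that $\bigoplus_{i>0}H_i(L_\bullet)\neq0$, and let $\p$ be minimal in the support of this module. Then $\p$ contains every $I_j$, since otherwise a factor of $(L_\bullet)_\p$ would be split exact. Hence $\depth A_\p=\hgt\p\geq c$. The positive homology of $(L_\bullet)_\p$ has finite length, so it vanishes by the acyclicity lemma, a contradiction.
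\end{proof}

\begin{lemma}\label{betti}
Let $S$ be a standard graded algebra over a field and $r':=\max\{\reg(S)-1,0\}$. If $F_\bullet$ is the minimal free $S$-resolution of a non zero graded quotient ring $A$ of $S$, then for $i\geq1$
$$
b_i(F_\bullet)-i\leq\max\{\reg(A),r'\}+\lfloor(i-1)/2\rfloor r'.
$$
\end{lemma}

\begin{proof}
Let $C_i$ be the cokernels of $F_\bullet$, so that $C_0=A$ and $0\to C_{i+1}\to F_i\to C_i\to0$ is exact. Put $b_i:=b_i(F_\bullet)$ and $\rho_i:=\reg(C_i)-i$. As $\reg(F_i)=b_i+\reg(S)$, this sequence gives
$$
\rho_{i+1}\leq\max\{\rho_i,\ b_i-i+r'\}.
$$

Write $S$ as a quotient of a standard graded polynomial ring $R$. By the theorem of Eisenbud and Goto \cite{EG}, the $\ell$-th module in the minimal free $R$-resolution of a module $N$ is generated in degrees at most $\reg(N)+\ell$. Tensoring a minimal $R$-presentation of $C_i$ with $S$, we get an $S$-presentation on a minimal set of generators, with relations in degrees at most $\reg(C_i)+1$. Thus
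$$
b_{i+1}-(i+1)\leq\rho_i.
$$

Since $b_0=0$, the two inequalities show that $\rho_0$ and $\rho_1$ are at most $m:=\max\{\reg(A),r'\}$, and that $\rho_{i+1}\leq\max\{\rho_i,\rho_{i-1}+r'\}$ for $i\geq1$. Hence $\rho_i\leq m+\lfloor i/2\rfloor r'$, and we conclude with $b_i-i\leq\rho_{i-1}$.
\end{proof}

\section{Regularity of proper intersections}

In this section $k$ is a field, $\sh\subset\mathbf P^n_k$ is a closed subscheme and $r':=\max\{\reg(\sh)-1,0\}$. As in \cite{Cha}, the regularity of a projective scheme is that of its homogeneous coordinate ring. Closed subschemes $\Z_j$ of $\sh$ meet properly at a point $z$ of their intersection $\Z$ if $\codim_z\Z=\sum_j\codim_z\Z_j$, codimensions being taken in $\sh$.

\begin{thm}\label{inter}
Let $\Z_0,\ldots,\Z_s$ be non empty closed subschemes of $\sh$ with $\reg(\Z_1)\geq\cdots\geq\reg(\Z_s)$, let $\Z$ be their intersection and $d:=\dim\Z_0$. Suppose that, at each point of $\Z$ outside a closed set of dimension at most one, $\sh$ is regular and the $\Z_j$ are Cohen-Macaulay and meet properly. If $d\geq1$, then
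$$
\reg(\Z)\leq\reg(\Z_0)+\sum_{j=1}^{\min\{s,d\}}\max\{\reg(\Z_j),r'\}+\lfloor(d-1)/2\rfloor r'.
$$
If $d=0$, then $\reg(\Z)\leq\reg(\Z_0)$.
\end{thm}

\begin{proof}
Let $S$ and $A_j$ be the homogeneous coordinate rings of $\sh$ and $\Z_j$, and $F^j_\bullet$ the minimal free $S$-resolution of $A_j$. Set $F_\bullet:=F^1_\bullet\otimes_S\cdots\otimes_SF^s_\bullet$ and $D_\bullet:=F_\bullet\otimes_SA_0$. The coordinate ring of $\Z$ is $H_0/H^0_\m(H_0)$.

The sheaf associated to $H_i$ is supported in $\Z$, and its stalk at $z$ is $\tor_i^{\OO_{\sh,z}}(\OO_{\Z_0,z},\ldots,\OO_{\Z_s,z})$. By Lemma \ref{indep}, $\dim H_i\leq2$ for $i>0$. As $\dim A_0=d+1$, Lemma \ref{coker} with $\tau=2$ gives
\begin{align*}
\reg(\Z)=\max_{p\geq1}\{a_p(H_0)+p\}
&\leq\max_{p\geq1,\ \ell\geq0}\{a_{p+\ell}(A_0)+p+b_\ell(F_\bullet)\}\\
&\leq\reg(\Z_0)+\max_{\ell\leq d}\{b_\ell(F_\bullet)-\ell\}.
\end{align*}

The last maximum equals $\sum_{j=1}^s(b_{i_j}(F^j_\bullet)-i_j)$ for some $i_j\geq0$ with $i_1+\cdots+i_s\leq d$. The terms with $i_j=0$ vanish, which settles the case $d=0$. If $d\geq1$, at most $\min\{s,d\}$ of the $i_j$ are positive, and $\sum_{i_j>0}\lfloor(i_j-1)/2\rfloor\leq\lfloor(d-1)/2\rfloor$. Applying Lemma \ref{betti} to the terms with $i_j>0$ gives the bound.
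\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Apply Theorem \ref{inter}, with one of the subschemes in the role of $\Z_0$ and the singular locus of $\sh$ as the exceptional set, and use $d\leq\dim\sh$.
\end{proof}

\begin{remark}
Dimension zero is not set apart in \cite[0.1, 5.17]{Cha}, but it has to be, since the last term of the bound would then be $-r'$. For instance, the inequality of Theorem \ref{geom} fails if $s=1$ and $\Z_1=\sh$ is a triple point on a line.
\end{remark}

\end{document}
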